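\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Components of spaces of real places]{The Connected Components of the
Space of Real Places of a Function Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a formally real function field over an arbitrary real closed field
$R$. Becker, Kuhlmann and Kuhlmann showed that the space $M(F)$ of its
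$\R$-places has finitely many connected components, and they proposed to study
their number and to compare it with the number of components of a smooth
projective model. We determine the components of $M(F)$ in all dimensions. They
arise from those of the model by an explicit gluing along curves. For
non-archimedean $R$, we construct a proper model over the natural valuation ring
of $R$ such that $M(F)$ maps with connected fibres onto the real points of its
special fibre. We also show that $M(F)$ is locally connected, that in families
the number of its components is given by a computable quantifier free formula,
and that the known inequality is the only relation between the two numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results on the components of $M(F)$}
\mbox{ }\sn
Throughout, $R$ is a real closed field and $F$ is a formally real function field
over $R$ of transcendence degree $n\geq 1$. We write $\cO$ for the convex hull of
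$\Q$ in $R$ and $\xi_R$ for the corresponding place into $\R$. The set $M(F)$ of
all places $F\to\R\cup\{\infty\}$ is a compact Hausdorff space in the coarsest
topology that makes all evaluation maps continuous. Every ordering $P$ of $F$
induces such a place $\lambda_P$, and the map $P\mapsto\lambda_P$ is continuous
and onto. The elements of $F$ that are finite on all of $M(F)$ form the
\textbf{real holomorphy ring} $H(F)$. See \cite{D,Lam} for these facts.

Denote by $t_F$ the number of connected components of $M(F)$. Denote by $s_F$
the number of semialgebraically connected components of $X(R)$, where $X$ is any
smooth projective model of $F$. The number $t_F$ has an arithmetic meaning:
Becker and Gondard \cite{BG} express it through the units of $H(F)$ and through
sums of fourth powers. Harman \cite{Ha} proved that $t_F=1$ for rational function
fields, and $t_F=s_F$ is known for archimedean $R$, see \cite{Sch,BG}. For
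arbitrary $R$, it is deduced in \cite[Section~4]{BKK} from a theorem of
Sch\"ulting \cite{Sch} that
\[
t_F\>\leq\> s_F\>.
\]
That paper ends with a curve, also studied in \cite{KK}, for which the inequality
is strict. It leaves open the task of understanding $t_F$ and its relation to
$s_F$. We carry out this task here.

Our basic tool is a single test field. Take a convex valuation ring $B$ of $R$,
with valuation $v_B$. We extend $v_B$ to the rational function field $R(x)$ by
\begin{equation}\label{gauss}
v\Big(\sum_i a_ix^i\Big)\>=\>\min_i\,(v_Ba_i,\,i)\>\in\> v_BR\times\Z\>,
\end{equation}
where the product is ordered lexicographically. So $vx$ is the least positive
value. Let $R_B\langle x\rangle$ be the henselization of $(R(x),v)$. For $B=\cO$
we simply write $R\langle x\rangle$. This field has exactly two orderings $P_+$
and $P_-$, in which $x$ is positive and negative, respectively.

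Take a variety $X$ over $R$, a semialgebraic set $S\subseteq X(R)$ and a point
$y\in X(R_B\langle x\rangle)$. We write $y_+\in S$ if $y$ satisfies the conditions
defining $S$ with respect to $P_+$, and we define $y_-\in S$ likewise. If $X$ is
a model of $F$, then an ordering of $F$ \textbf{lies in $S$} if the generic point
satisfies the conditions defining $S$ with respect to it. We set
\[
M(S)\>:=\>\{\lambda_P\mid P \mbox{ an ordering of $F$ that lies in } S\}\>.
\]
This is a compact subset of $M(F)$.

Two orderings of a field are \textbf{linked} by a valuation ring $V$ if $V$ is
convex for both and they induce the same ordering on its residue field. Two
orderings $P,Q$ of $F$ are \textbf{$B$-linked} if they are linked by some $V$
with $V\cap R=B$. They are $\cO$-linked if and only if $\lambda_P=\lambda_Q$.

\begin{theorem}\label{link}
Take a smooth model $X$ of $F$, open semialgebraic sets $S,S'\subseteq X(R)$ and
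a convex valuation ring $B$ of $R$. The following are equivalent:
\sn
(a) there are $B$-linked orderings $P$ and $Q$ of $F$ that lie in $S$ and $S'$,
respectively;
\sn
(b) there is $y\in X(R_B\langle x\rangle)$ with $y_+\in S$ and $y_-\in S'$.
\sn
For $B=\cO$, both say that $M(S)\cap M(S')\neq\emptyset$.
\end{theorem}

This leads to our first description of the components.

\begin{theorem}\label{comp}
Take a smooth model $X$ of $F$. On the set of semialgebraically connected
components of $X(R)$, let $\sim$ be the equivalence relation generated by the
pairs $(C,C')$ for which some $y\in X(R\langle x\rangle)$ satisfies $y_+\in C$
and $y_-\in C'$.
\sn
1) The connected components of $M(F)$ are the sets $\bigcup_{C'\sim C}M(C')$.
Their number $t_F$ equals the number of classes of $\sim$.
\sn
2) The space $M(F)$ is locally connected.
\end{theorem}

If $C\neq C'$, then such a point $y$ is not $R$-rational, so it is centered at
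the generic point of a real curve in $X$. Hence in every dimension, the
difference between $s_F$ and $t_F$ is caused by finitely many curves.

\subsection{Applications to models and to families}
\mbox{ }\sn
By an \textbf{$\cO$-model} of $F$ we mean an integral scheme $\cX$, proper and
flat over $\cO$, with function field $F$. We regard $\R$ as an $\cO$-algebra via
$\xi_R$. Then $\cX(\R)$ is the set of real points of the special fibre, a compact
semialgebraic space. By properness, every $\xi\in M(F)$ has a \textbf{center}
$c(\xi)\in\cX(\R)$.

Let $G$ be the group of all monomials $cz_1^{m_1}\cdots z_n^{m_n}$ with
$c\in R^\times$ and $m_i\in\Z$. Take a submonoid $A$ of $G$ such that
\begin{itemize}
\item $A$ is generated by $\cO\setminus\{0\}$ and finitely many further elements,
\item $A$ generates the group $G$,
\item $A$ is \textbf{saturated}: if $g\in G$ and $g^e\in A$ for some $e\geq 1$,
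then $g\in A$.
\end{itemize}
We call the spectrum of the subring $\cO[A]$ of $R(z_1,\dots,z_n)$ a
\textbf{toric scheme}. Examples are affine spaces, the schemes
$z_0z_1\cdots z_r=\pi$ with $0\neq\pi\in\cO$, and their products. An $\cO$-model
$\cX$ is \textbf{toric at its real points} if for every $p\in\cX(\R)$ there are
an integral affine scheme $U$, a point $u\in U(\R)$, an \'etale $\cO$-morphism
$U\to\cX$ that sends $u$ to $p$, and an \'etale $\cO$-morphism from $U$ to a
toric scheme. In particular, this holds for smooth and for strictly semistable
models.

\begin{theorem}\label{model}
Assume that $R$ is non-archimedean, of arbitrary rank.
\sn
1) The field $F$ has an $\cO$-model that is toric at its real points.
\sn
2) For every such model $\cX$, the map $c:M(F)\to\cX(\R)$ is continuous and
surjective, and all of its fibres are connected. Consequently, $t_F$ is the
number of connected components of $\cX(\R)$.
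\end{theorem}

Thus $s_F$ counts the real components of the generic fibre, and $t_F$ counts
those of the special fibre.

\begin{corollary}\label{pairs}
Assume that $R$ is non-archimedean.
\sn
1) If $F$ has a smooth projective $\cO$-model, then $t_F=s_F$.
\sn
2) For all $n\geq 1$ and $1\leq t\leq s$, there is a function field $F|R$ of
transcendence degree $n$ with $t_F=t$ and $s_F=s$.
\end{corollary}

In a family of varieties, $s_F$ is a semialgebraic function of the parameters.
This fails for $t_F$, see Remark~\ref{ex}. However, it suffices to add the
valuation to the language.

\begin{theorem}\label{defin}
Take finitely many polynomials in $\Z[T_1,\dots,T_l,Y_0,\dots,Y_N]$ that are
homogeneous in $Y$, and an integer $t\geq 1$. For $a\in R^l$, let
$X_a\subseteq\mathbb P^N_R$ be the scheme they define when $T=a$. One can compute
a quantifier free formula $\theta_t(T)$ in the language of ordered valued fields
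with the following property. For every real closed field $R$ and every $a\in R^l$
such that $X_a$ is smooth and irreducible of positive dimension with
$X_a(R)\neq\emptyset$,
\[
t_{R(X_a)}=t\quad\Longleftrightarrow\quad (R,<,\cO)\models\theta_t(a)\>.
\]
\end{theorem}

Theorem~\ref{link} is proved in Section~\ref{sectlink}, Theorems~\ref{comp}
and~\ref{defin} in Section~\ref{secttop}, and the results on models in
Section~\ref{sectmod}. The method of replacing a place by a composite one through
the Ax--Kochen--Ershov principle is due to Kuhlmann and Prestel \cite{KP} and is
developed further in \cite{BKK}. We adapt it so that it preserves two orderings
together with their common place. The model theory of $\R((x))$ was brought into
real algebra by Jacob \cite{J}. The models come from the toroidalization theorem
of Abramovich, Denef and Karu \cite{ADK}, and the decomposition of a real toric
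chart into orthants is familiar from Viro's patchworking.

All of our results concern residue characteristic $0$. The deepest problem about
density of places lies in positive characteristic: is a large imperfect field
existentially closed in every function field over it that has a rational place?
See \cite{KnK} for its present state. We have not solved that problem, and this
paper makes no claim about it.

\section{Proof of Theorem~\ref{link}}\label{sectlink}

A \textbf{$\Z$-group} is an ordered abelian group with a least positive element
$1$ whose quotient by $\Z\cdot 1$ is divisible. By a \textbf{test field} we mean
a henselian valued field $(N,v)$ with a distinguished element $x$, such that the
residue field is real closed and $vN$ is a $\Z$-group with least positive element
$vx$. The fields $R_B\langle x\rangle$ are test fields.

The square classes of a test field $N$ are represented by $\pm1,\pm x$. By the
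Baer--Krull Theorem \cite[Theorem~2.2.5]{EP}, it has exactly the two orderings
\begin{equation}\label{pm}
P_+\>=\>N^2\cup xN^2\>,\qquad P_-\>=\>N^2\cup(-x)N^2\>,
\end{equation}
and they are linked by its valuation ring. By (\ref{pm}), both are definable
from $x$.

\begin{lemma}\label{AKE}
Take a test field $(N,v,x)$ and a real closed subfield $R_0$. Let $B$ be the
valuation ring of $v$ on $R_0$. Then the henselization of $R_0(x)$ in $N$ is
isomorphic over $R_0(x)$ to $(R_0)_B\langle x\rangle$, and it is an elementary
substructure of $N$.
\end{lemma}
\begin{proof}
The ring $B$ is convex because its residue field is formally real. The group
$vR_0$ is divisible, while $\Z vx$ is convex in $vN$. Hence
$vR_0\cap\Z vx=\{0\}$. It follows that the nonzero terms of a polynomial
$\sum a_ix^i$ over $R_0$ have distinct values, so $v$ is given on $R_0(x)$ by
(\ref{gauss}).

The inclusion $vR_0\times\Z\subseteq vN$ is an inclusion of $\Z$-groups with the
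same least positive element, so it is elementary. The inclusion of the residue
fields is elementary since both are real closed. By the Ax--Kochen--Ershov
Theorem \cite[Section~4.6]{DP}, an extension of henselian valued fields of
residue characteristic $0$ is elementary if the extensions of value groups and of
residue fields are.
\end{proof}

\begin{proposition}\label{embed}
Assume that the orderings $P$ and $Q$ of $F$ are linked by the valuation ring of
a valuation $v$. Then $(F,v)$ is a valued subfield of a test field whose
orderings $P_+$ and $P_-$ extend $P$ and $Q$, respectively.
\end{proposition}
\begin{proof}
Extend $v$ to $F(x)$ by the formula (\ref{gauss}), with value group $vF\times\Z$.
The residue field does not change. Every nonzero polynomial has a unique term
$a_ix^i$ of least value. We extend $P$ by giving the polynomial the $P$-sign of
$a_i$, and we extend $Q$ by giving it the $Q$-sign of $(-1)^ia_i$. We obtain two
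orderings of $F(x)$ that are linked by the valuation ring of $v$. In the first
$x$ is positive, and in the second it is negative.

Consider the algebraic extensions of $F(x)$, equipped with extensions of $v$, $P$
and $Q$, in which $P$ and $Q$ remain linked by the valuation ring of $v$ and $vx$
remains the least positive value. By Zorn's Lemma there is a maximal one, which
we call $N$. We show that $N$ is a test field.

Let $N'$ be the unramified extension of the henselization of $N$ whose residue
field is the real closure of the ordered residue field of $N$. Since $vN'=vN$,
the Baer--Krull Theorem shows that $P$ and $Q$ extend to orderings of $N'$ that
are compatible with $v$. They are linked because the residue field of $N'$ has
only one ordering. By maximality, $N=N'$. So $N$ is henselian with real closed
residue field.

Suppose that $vN/\Z vx$ is not divisible. Then there are a prime $\ell$ and some
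$a\in N^\times$ such that
\begin{equation}\label{notdiv}
va\>\notin\>\ell\, vN+\Z vx\>.
\end{equation}
After multiplying $a$ by one of $\pm1,\pm x$, we may assume that it is positive
in both $P$ and $Q$. The extension $N''=N(a^{1/\ell})$ has degree $\ell$, value
group $vN+\Z\,va/\ell$ and the same residue field as $N$. Both orderings extend
to $N''$, since $a$ has an $\ell$-th root in both real closures. As $N''$ is
henselian, the extended orderings are compatible with $v$, so they are linked.

If some $\delta\in vN''$ satisfied $0<\delta<vx$, then $\delta\notin vN$, so
$\delta=\gamma+j\,va/\ell$ with $\gamma\in vN$ and $j$ prime to $\ell$. On the
other hand, $\ell\delta\in\Z vx$ by convexity. This contradicts (\ref{notdiv}).
Hence $vx$ is the least positive element of $vN''$, contrary to the maximality of
$N$.

Thus $N$ is a test field. The signs of $x$ show that $P=P_+$ and $Q=P_-$ on $N$.
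\end{proof}

\begin{proof}[Proof of Theorem~\ref{link}]
(a) $\Rightarrow$ (b): Take $N$ as in Proposition~\ref{embed}. The generic point
of $X$ is a point $y\in X(F)\subseteq X(N)$ with $y_+\in S$ and $y_-\in S'$. By
(\ref{pm}), the existence of such a point is an elementary statement with
parameters in $R(x)$. By Lemma~\ref{AKE}, it also holds in $R_B\langle x\rangle$.

\sn
(b) $\Rightarrow$ (a): Set $N=R_B\langle x\rangle$. We may replace $X$ by an
affine open subset that contains the center of $y$. By the Finiteness Theorem
\cite[Theorem~2.7.2]{BCR}, $S$ and $S'$ are finite unions of sets defined by
strict inequalities. Therefore all points $y'\in X(N)$ that are close enough to
$y$ in the valuation topology satisfy $y'_+\in S$ and $y'_-\in S'$.

Since $X$ is smooth and $N$ is henselian, the Implicit Function Theorem shows
that these points are not contained in any proper closed subvariety of $X$. By
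compactness, some elementary extension $N^*$ of $N$ contains such a point that is
generic over $R$. It defines an embedding of $F$ in $N^*$ over $R$. The
restrictions of $P_+$ and $P_-$ to $F$ lie in $S$ and $S'$, and they are
$B$-linked by the restriction of the valuation ring of $N^*$.
\end{proof}

\section{Applications to the topology of $M(F)$}\label{secttop}

\subsection{Connected sets of real places}
\mbox{ }\sn
Let $X$ be a smooth model of $F$. We use the following standard facts, see
\cite[Chapters~2 and~7]{BCR}. Some ordering of $F$ lies in a given semialgebraic
subset of $X(R)$ if and only if this subset has dimension $n$. This is the case
for every nonempty open one. A prime divisor $D$ of $X$ has a formally real
function field if and only if $\dim D(R)=n-1$.

Further, a semialgebraically connected open subset of $X(R)$ stays
semialgebraically connected when a semialgebraic set of dimension at most $n-2$
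is removed. This is well known over $\R$. It transfers to $R$ because
semialgebraic connectedness is an elementary condition in semialgebraic families.

\begin{proposition}\label{conn}
If the semialgebraic set $S\subseteq X(R)$ is nonempty, open and
semialgebraically connected, then $M(S)$ is nonempty and connected.
\end{proposition}
\begin{proof}
The set $M(S)$ is nonempty because $\dim S=n$. Suppose that it is the disjoint
union of two nonempty closed sets $M_1$ and $M_2$. The ring $H(F)$ has dense
image in the ring of continuous real functions on $M(F)$, see \cite{D} or
\cite[Section~9]{Lam}. So there is $f\in H(F)$ with $\xi(f)>1$ on $M_1$ and
$\xi(f)<-1$ on $M_2$. Then $f^2>1$ in every ordering that lies in $S$, and $f$
takes both signs in these orderings.

Let $Z$ be the union of the polar divisors of $f$. As $X$ is smooth, $f$ is
regular outside of $Z$. Every valuation ring of $F$ with formally real residue
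field contains $H(F)$. Hence no polar divisor of $f$ has a formally real function
field, and $\dim Z(R)\leq n-2$. Thus $S\setminus Z$ is semialgebraically
connected, and the same orderings of $F$ lie in $S\setminus Z$ as in $S$.

The set $\{p\in S\setminus Z\mid f(p)^2<1\}$ is open, and no ordering of $F$ lies
in it. So it is empty. Hence $f$ has no zero on $S\setminus Z$ and therefore has
constant sign there. But then $f$ has the same sign in all orderings that lie in
$S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
1): Every ordering of $F$ lies in one of the finitely many components $C$ of
$X(R)$. So $M(F)$ is the union of the sets $M(C)$. They are closed, and they are
nonempty and connected by Proposition~\ref{conn}. By Theorem~\ref{link}, $\sim$
is generated by the pairs $(C,C')$ with $M(C)\cap M(C')\neq\emptyset$. Hence the
unions over the classes of $\sim$ are connected, closed and pairwise disjoint.

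\sn
2): The sets $U(f_1,\dots,f_m)=\{\xi\mid\xi(f_i)>0\mbox{ for all }i\}$ with
$f_i\in H(F)$ form a basis of the topology. Take $\xi\in U(f_1,\dots,f_m)$ and a
rational number $q$ with $0<q<\xi(f_i)$ for all $i$. Let $S$ be the open set of
all $p\in X(R)$ at which every $f_i$ is regular and satisfies $f_i(p)>q$. Then
\[
\xi\>\in\> U(f_1-q,\dots,f_m-q)\>\subseteq\> M(S)\>\subseteq\> U(f_1,\dots,f_m)\>.
\]
Applying Proposition~\ref{conn} to the components of $S$, we write $M(S)$ as a
finite union of closed connected sets. The union of those that contain $\xi$ is a
connected neighbourhood of $\xi$ inside $U(f_1,\dots,f_m)$. So every point has a
basis of connected neighbourhoods, which implies that $M(F)$ is locally
connected.
\end{proof}

\begin{remark}
If $R$ is archimedean, then $R\langle x\rangle\subseteq R((x))$. For projective
$X$, both $y_+$ and $y_-$ then lie in the component of the point $y(0)\in X(R)$,
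and we recover the equality $t_F=s_F$.
\end{remark}

\subsection{Families of function fields}
\mbox{ }\sn
Let $\mathsf T$ be the theory of test fields with an additional predicate for a
real closed subfield. It is recursively axiomatized. We regard the subfield as an
ordered valued field.

\begin{lemma}\label{qe}
For every formula $\varphi(T_1,\dots,T_l)$ in the language of valued fields with
the constant $x$, one can compute a quantifier free formula $\theta(T)$ in the
language of ordered valued fields such that, in all models of $\mathsf T$,
$\varphi(a)$ is equivalent to $\theta(a)$ for all tuples $a$ from the subfield.
\end{lemma}
\begin{proof}
Take two models $N,N'$ of $\mathsf T$ and tuples $a,a'$ from their subfields that
satisfy the same quantifier free formulas of ordered valued fields. Let $R_0$ and
$R_0'$ be the real closures of $\Q(a)$ and $\Q(a')$ in these subfields. The
valuation ring of $R_0$ is the convex hull of that of $\Q(a)$, and likewise for
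$R_0'$. So $a\mapsto a'$ extends to an isomorphism $R_0\to R_0'$ of ordered
valued fields. By Lemma~\ref{AKE}, it extends further to an isomorphism between
elementary substructures of the test fields $N$ and $N'$. Hence $\varphi(a)$
holds in $N$ if and only if $\varphi(a')$ holds in $N'$.

The existence of $\theta$ now follows by the usual compactness argument. One
finds $\theta$ by enumerating the consequences of $\mathsf T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{defin}]
Embed $\mathbb P^N(R)$ semialgebraically in an affine space, and compute a
cylindrical decomposition over $\Q$ of the family of the sets $X_a(R)$. For every
$a$, it splits $X_a(R)$ into semialgebraically connected cells. Whether the
closure of one of them meets another is an elementary condition on $a$. By
quantifier elimination we can therefore compute quantifier free formulas
$\psi_1(T,Y),\dots,\psi_k(T,Y)$ such that, for all $R$ and $a$, the nonempty sets
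among those defined by the $\psi_i(a,Y)$ are the components of $X_a(R)$.

Let $\psi_i^{\pm}$ be the result of interpreting the order in $\psi_i$ by
$P_\pm$, using (\ref{pm}). Set
\[
\varphi_{ij}(T)\>:=\>\exists Y\,\big(\psi_i^+(T,Y)\wedge\psi_j^-(T,Y)\big)\>.
\]
Lemma~\ref{qe} provides quantifier free formulas $\theta_{ij}$ such that
$R\langle x\rangle\models\varphi_{ij}(a)$ if and only if
$(R,<,\cO)\models\theta_{ij}(a)$. In particular, $\theta_{ii}(a)$ holds if and
only if $\psi_i(a,Y)$ defines a nonempty set.

Consider the graph whose vertices are the $i$ with $\theta_{ii}(a)$ and whose
edges are the pairs $\{i,j\}$ with $\theta_{ij}(a)$. By Theorem~\ref{comp}, it
has exactly $t_{R(X_a)}$ components. The statement that it has $t$ components is
a Boolean combination $\theta_t$ of the $\theta_{ij}$.
\end{proof}

\section{The real points of the special fibre}\label{sectmod}

In this section, $R$ is non-archimedean. So the value group $\Gamma$ of its
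natural valuation $v$ is divisible and nontrivial. Take a domain $D\supseteq\cO$
with quotient field $E$ and an $\cO$-homomorphism $u:D\to\R$. We set
\[
M(D,u)\>:=\>\{\xi\in M(E)\mid \xi(d)=u(d)\mbox{ for all }d\in D\}\>.
\]
This is a closed subset of $M(E)$. The fibres of the map $c$ are of this form.

\subsection{The fibres of the center map}

\begin{lemma}\label{etale}
Take an \'etale extension $D\subseteq D'$ of domains containing $\cO$ and an
$\cO$-homomorphism $u:D'\to\R$. Then restriction of places is a homeomorphism
$M(D',u)\to M(D,u|_D)$.
\end{lemma}
\begin{proof}
Restriction is continuous and both spaces are compact Hausdorff. So it suffices
to show that it is bijective. For an $\R$-place $\eta$ of a field $E$, let
$E_\eta$ be the unramified extension of the henselization whose residue field is
the relative algebraic closure of $E\eta$ in $\R$. Denote its valuation ring by
$W_\eta$.

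Take $\eta\in M(D,u|_D)$. The ring $u(D')$ is algebraic over $u(D)$, so it lies
in the residue field of $W_\eta$. Since $W_\eta$ is henselian and $D'$ is \'etale
over $D$, the map $u$ has a unique lift to a $D$-homomorphism $D'\to W_\eta$. The
lift is injective because the domain $D'$ is algebraic over $D$. Hence it induces
a place in $M(D',u)$ that extends $\eta$.

Now let $\xi\in M(D',u)$ be any extension of $\eta$. Then $W_\eta$ embeds in
$W_\xi$ over $D$, compatibly with the two maps to $\R$. By the uniqueness of
lifts to $W_\xi$, the composite $D'\to W_\eta\to W_\xi$ is the inclusion. So
$\xi$ is the place that we have just constructed.
\end{proof}

\begin{proposition}\label{toric}
Take a toric scheme $\Spec\cO[A]$ and an $\cO$-homomorphism $w:\cO[A]\to\R$. Then
$M(\cO[A],w)$ is nonempty and connected.
\end{proposition}
\begin{proof}
We first choose suitable coordinates. Set $A_w=\{g\in A\mid w(g)\neq0\}$, and let
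$G_w\subseteq G$ be the group it generates. Then $w$ extends to a homomorphism
$G_w\to\R^\times$, and we have $A\cap G_w=A_w$ and
$R^\times\cap G_w=\cO^\times$.

The group $G/R^\times G_w$ is torsion free. Indeed, assume that
$g^e\in R^\times G_w$. As $R$ is real closed and $-1\in G_w$, we may multiply $g$
by an element of $R^\times$ to obtain $g^e=a/b$ with $a,b\in A_w$. Then
$(gb)^e=ab^{e-1}\in A_w$. Since $A$ is saturated, $gb\in A_w$, and thus
$g\in G_w$. After a monomial change of coordinates we may therefore assume that
\[
G_w\>=\>\cO^\times\cdot z_1^{\Z}\cdots z_r^{\Z}\qquad\mbox{for some } r\leq n\>.
\]

Let $g_1,\dots,g_h$ generate $A$ together with $\cO\setminus\{0\}$. Choose
rational numbers $\alpha_l<w(g_l)<\beta_l$ such that $\alpha_l=-\beta_l$ if
$w(g_l)=0$, and $\alpha_l\beta_l>0$ otherwise. Let $S$ be the set of all
$p\in(R^\times)^n$ such that $p_i$ has the sign of $w(z_i)$ for $i\leq r$, and
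\[
\alpha_l\><\>g_l(p)\><\>\beta_l\qquad\mbox{for } 1\leq l\leq h\>.
\]
As the intervals shrink, the compact sets $M(S)$ form a downward directed family
whose intersection is $M(\cO[A],w)$. Hence it suffices to show that each $M(S)$
is nonempty and connected.

For $\varepsilon\in\{\pm1\}^{n-r}$, let $S_\varepsilon$ be the part of $S$ where
$p_{r+1},\dots,p_n$ have the signs $\varepsilon$. Inside its orthant, this open
set is defined by strict bounds on monomials in $|p_1|,\dots,|p_n|$. Over $\R$,
such a set is convex in logarithmic coordinates. By transfer, $S_\varepsilon$ is
semialgebraically connected.

We claim that each $S_\varepsilon$ contains a point $p$ such that
\begin{equation}\label{inf}
v\,g_l(p)\>>\>0\qquad\mbox{whenever } w(g_l)=0\>.
\end{equation}
Choose a valuation of $R(z_1,\dots,z_n)$ whose valuation ring contains $\cO[A]$
and whose center on $\cO[A]$ is $\ker w$. It extends $v$. The values it assigns
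to $z_1,\dots,z_n$ solve the finite linear system
\[
vz_i=0\ \mbox{ for } i\leq r\>,\qquad vg_l>0\ \mbox{ whenever } w(g_l)=0\>,
\]
whose constants lie in $\Gamma$. A nontrivial divisible ordered abelian group is
existentially closed in all of its extensions, so the system has a solution in
$\Gamma$. Choose $p_{r+1},\dots,p_n\in R$ with these values and with the signs
$\varepsilon$. For $i\leq r$, let $p_i$ be a rational number close to $w(z_i)$.
Then (\ref{inf}) holds. If $w(g_l)\neq0$, then $g_l\in G_w$, so $\xi_R(g_l(p))$
is close to $w(g_l)$. Hence $p\in S_\varepsilon$, and the claim is proved. By
Proposition~\ref{conn}, every $M(S_\varepsilon)$ is nonempty and connected.

Finally, take such a point $p\in S_\varepsilon$ and an index $i>r$. Let
$\varepsilon'$ arise from $\varepsilon$ by changing the sign at $i$, and set
\[
y\>:=\>(p_1,\dots,p_{i-1},\,xp_i\,,p_{i+1},\dots,p_n)\>.
\]
Then $g_l(y)=x^{m_l}g_l(p)$ with $m_l\in\Z$. If $w(g_l)\neq0$, then $m_l=0$. If
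$w(g_l)=0$, then $g_l(y)$ has positive value in $R\langle x\rangle$ by
(\ref{gauss}) and (\ref{inf}), so it is infinitesimal in both orderings.
Therefore $y_+\in S_\varepsilon$ and $y_-\in S_{\varepsilon'}$. By
Theorem~\ref{link}, $M(S_\varepsilon)$ meets $M(S_{\varepsilon'})$. Any two sign
vectors are joined by a chain of such changes, so
$M(S)=\bigcup_\varepsilon M(S_\varepsilon)$ is connected.
\end{proof}

\begin{proof}[Proof of part 2) of Theorem~\ref{model}]
Take an affine open subset $\Spec\cO[d_1,\dots,d_k]$ of $\cX$. The places
centered on it are those that are finite on all $d_i$. They form an open subset
of $M(F)$, on which $c$ is given by $\xi\mapsto(\xi(d_1),\dots,\xi(d_k))$. So $c$
is continuous.

Take $p\in\cX(\R)$, and $(U,u)$ as in the definition of the models under
consideration. We shrink $U$ so that it maps to an affine open subset of $\cX$.
Two applications of Lemma~\ref{etale} show that $c^{-1}(p)$ is homeomorphic to a
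space $M(\cO[A],w)$. By Proposition~\ref{toric}, it is nonempty and connected. A
continuous surjection of compact Hausdorff spaces with connected fibres induces a
bijection between the sets of their connected components.
\end{proof}

\subsection{Construction of the models}

\begin{lemma}\label{norm}
Take $g_1,\dots,g_h\in G$ that generate the group $G$ together with $R^\times$.
Let $A_0$ be the monoid generated by them and $\cO\setminus\{0\}$, and let $A$ be
the set of all $g\in G$ that have a positive power in $A_0$. Then $\cO[A]$ is the
integral closure of $\cO[A_0]$ in its quotient field, it is finite over
$\cO[A_0]$, and $\Spec\cO[A]$ is a toric scheme. The first two assertions also
hold with $R(\sqrt{-1})$ and $\cO[\sqrt{-1}]$ in place of $R$ and $\cO$.
\end{lemma}
\begin{proof}
The ring $R[z_1^{\pm1},\dots,z_n^{\pm1}]$ is integrally closed and graded by
$\Z^n$. So the integral closure of its graded subring $\cO[A_0]$ is again graded
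\cite[Theorem~2.3.2]{HS}. As $\cO$ is a valuation ring, the nonzero homogeneous
elements of $\cO[A_0]$ are the elements of $A_0$. If $g\in G$ is integral over
$\cO[A_0]$, then taking the homogeneous part of an integral equation gives
$1+\sum_{i\geq1}a_ig^{-i}=0$ with $a_i\in A_0\cup\{0\}$ and $a_ig^{-i}\in R$. One
of the summands $a_ig^{-i}$ has value $\leq0$, and then $g^i\in A_0$. This proves
the first assertion.

Write $g_l=c_lz^{m_l}$. For $m\in\Z^n$, let $\Pi_m$ be the set of all rational
points $\mu\in[0,1]^h$ with $\sum\mu_lm_l=m$. It is nonempty for only finitely
many $m$. For these $m$, the function $\sum\mu_l\,vc_l$ attains its minimum on
$\Pi_m$, at a vertex of this rational polytope. Since $\Gamma$ is divisible, we
can choose $b_m\in R$ whose value is this minimum. Then $b_mz^m\in A$.

Now take $g\in A$ and write $g^e=c\prod g_l^{k_l}$ with $c\in\cO$ and $k_l\geq0$.
Then $g\prod g_l^{-\lfloor k_l/e\rfloor}$ is an $\cO$-multiple of one of the
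$b_mz^m$. So these finitely many elements generate $\cO[A]$ as an
$\cO[A_0]$-module, and together with $A_0$ they generate the monoid $A$. We have
only used that $\cO$ is a valuation ring with divisible value group, which is
also true of $\cO[\sqrt{-1}]$.
\end{proof}

We need \cite[Theorem~1.1]{ADK} in the following form. The condition on
differentials holds because a dominant toroidal morphism in characteristic $0$ is
logarithmically smooth.

\begin{theorem}[Abramovich--Denef--Karu]\label{ADK}
Every dominant morphism of integral projective varieties over $\Q$ is
birationally equivalent to a morphism $f:Y\to W$ of smooth projective varieties
with the following property. There are strict normal crossings divisors
$D\subset Y$ and $E\subset W$ such that $f^{-1}(E)\subseteq D$ and the map
$f^*\Omega^1_W(\log E)\to\Omega^1_Y(\log D)$ is injective on the fibre at every
point of $Y$.
\end{theorem}

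\begin{proof}[Proof of part 1) of Theorem~\ref{model}]
Since $F$ is formally real, $R$ is relatively algebraically closed in $F$. So $F$
has a geometrically integral projective model. It is defined over a finitely
generated subfield $K$ of $R$. We spread it out over $\Q$ and apply
Theorem~\ref{ADK}. We obtain $f:Y\to W$ such that $\Q(W)=K$ and the smooth
variety $Y_R=Y\times_W\Spec R$ is a model of $F$.

Since $W$ is projective, the inclusion $K\subseteq R$ extends to a morphism
$\Spec\cO\to W$. Let $b\in W$ be the image of the closed point. We define $\cX$
to be the normalization of $Y_\cO=Y\times_W\Spec\cO$ in $Y_R$. It is integral and
flat over $\cO$, with function field $F$. We have to show that it is finite over
$Y_\cO$ and toric at its real points.

\sn
\emph{Step 1: monomial coordinates.} Take $p\in Y(\C)$ lying over $b$. Choose
\'etale coordinates $t_1,\dots,t_d$ on $W$ near $b$ that include local equations
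for the components of $E$ through $b$, the other coordinates being units. In the
same way choose coordinates $x_1,\dots,x_m$ on $Y$ near $p$, such that $D$ is
given by $x_1\cdots x_k=0$ and $x_{k+1},\dots,x_m$ are units. Here $m-d=n$. Each
$f^*t_j$ is a unit times a monomial in $x_1,\dots,x_k$. The exponents define a
homomorphism $\Z^d\to\Z^k$.

Choose a basis of $\Z^d$ whose first $e$ elements form a basis of the kernel. Let
$\tau_1,\dots,\tau_d$ be the corresponding monomials in the $f^*t_j$. Then
$\tau_1,\dots,\tau_e$ are units. By Theorem~\ref{ADK}, their differentials at $p$
are linearly independent modulo $dx_1,\dots,dx_k$. So we may take them as the
coordinates $x_{k+1},\dots,x_{k+e}$.

For $i>e$ we have $\tau_i=\pm u_ix^{\beta_i}$ with units $u_i$ and linearly
independent $\beta_i\in\Z^k$. If $p$ is real, we choose the signs so that
$u_i(p)>0$. Adjoining suitable roots of the $u_i$ gives an affine \'etale
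neighbourhood $Y'$ of $p$, which has a real point over $p$ if $p$ is real. On
$Y'$ we can multiply $x_1,\dots,x_k$ by units so that $\tau_i=\pm x^{\beta_i}$
for all $i>e$. After shrinking $Y'$, the $x_i$ are \'etale coordinates on it, and
\[
f^*t_j\>=\>\pm x^{a_j}\qquad\mbox{with linearly independent }
a_1,\dots,a_d\in\Z_{\geq0}^k\times\Z^{m-k}\>.
\]
It follows that $Y'\times_W\Spec\cO$ is \'etale over
\[
\cT\>=\>\Spec\,\cO[x_1,\dots,x_k,x_{k+1}^{\pm1},\dots,x_m^{\pm1}]\,/\,
(x^{a_1}-\pi_1,\dots,x^{a_d}-\pi_d)\>,
\]
where $\pi_j=\pm t_j$ is a nonzero element of $\cO$.

\sn
\emph{Step 2: normalization.} Let $\Lambda\subseteq\Z^m$ be the saturation of the
lattice spanned by the $a_j$. The generic fibre $\cT_R$ is smooth, being the
product of an affine space and a torsor under a diagonalizable group. Its
geometric components correspond to the homomorphisms
$\chi:\Lambda\to R(\sqrt{-1})^\times$ with $\chi(a_j)=\pi_j$. On each of them,
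the monomials in the $x_i$ modulo constants form the group
$\Z^m/\Lambda\cong\Z^n$.

By Lemma~\ref{norm}, the normalization of $\cT$ in $\cT_R$ is finite over $\cT$.
It is a disjoint union of components of two kinds. Those for which $\chi$ takes
values in $R$ are toric schemes. On the others $-1$ is a square, so they have no
real points.

Normalization commutes with \'etale base change \cite[Tag~03GE]{St}. Hence
$Y'\times_Y\cX$ is finite over $Y'\times_W\Spec\cO$ and \'etale over the
normalization of $\cT$. As $p$ varies, the images of the schemes
$Y'\times_W\Spec\cO$ cover the special fibre of $Y_\cO$. By properness they cover
$Y_\cO$. Thus $\cX$ is finite over $Y_\cO$, and so it is an $\cO$-model.

Finally, a point of $\cX(\R)$ lies over some $p\in Y(\R)$, so it lifts to a real
point $u$ of $Y'\times_Y\cX$. This affine scheme is a finite disjoint union of
integral schemes, one for each component of its smooth generic fibre. The one
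that contains $u$ is \'etale over $\cX$ and over a toric scheme, as required.
\end{proof}

\subsection{Comparison of $t_F$ with $s_F$}

\begin{proof}[Proof of Corollary~\ref{pairs}]
1): Let $\cX$ be a smooth projective $\cO$-model. Choose a real closed subfield
$k$ of $\cO$ that maps isomorphically onto the residue field. The model $\cX$
comes from a smooth projective family over a finitely generated $k$-subalgebra
$D$ of $\cO$. The $R$-point and the $k$-point of $\Spec D$ given by
$D\subseteq R$ and by the residue map are infinitely close to each other. So they
lie in the same semialgebraically connected component of $(\Spec D)(R)$.

In a smooth projective family, the number of real components of the fibres is
constant on each such component. Over $\R$ this follows from Ehresmann's theorem,
and it holds over $R$ by transfer. Hence $\cX(R)$ and $\cX(\R)$ have the same
number of components. Now apply Theorem~\ref{model}.

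\sn
2): Choose $a_1<a_2<\dots<a_{2s}$ in $\cO$ such that no difference
$a_{2i}-a_{2i-1}$ is infinitesimal, while exactly $s-t$ of the $s-1$ differences
$a_{2i+1}-a_{2i}$ are. Let $\cX$ be the double cover of $\mathbb P^1_\cO$ given by
\[
Y^2\>=\>-\prod_{i=1}^{2s}(X-a_i)\>.
\]
Its generic fibre is smooth and has $s$ real components, one over each interval
$[a_{2i-1},a_{2i}]$. In the special fibre $s-t$ of the gaps close up, so
$\cX(\R)$ has $t$ components.

The model is smooth at all of its real points, except where a gap
$(m-\delta,m+\delta)$ closes up. There the equation reads
$Y^2=h\cdot((X-m)^2-\delta^2)$, where $h$ is positive at the point in question.
After adjoining $\sqrt h$, the functions $X-m\pm Y/\sqrt h$ define a morphism to
the toric scheme $z_0z_1=\delta^2$ that is \'etale at this point. So
Theorem~\ref{model} applies and gives $t_F=t$. For $n>1$, use
$\cX\times_\cO\mathbb P^{n-1}_\cO$.
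\end{proof}

\begin{remark}\label{ex}
For $a\in R$ with $0<|a|<1/2$, let $F_a$ be the function field of the curve
\[
Y^2\>=\>(X^2-a)(1-X^2)\>.
\]
For positive infinitesimal $a$ this is the example of \cite{BKK}. We have
$s_{F_a}=2$ for $a>0$ and $s_{F_a}=1$ for $a<0$. The argument just given shows
that $t_{F_a}=2$ if $a$ is positive and not infinitesimal, and $t_{F_a}=1$
otherwise. So $t_{F_a}$ is not a semialgebraic function of $a$, and the valuation
cannot be omitted in Theorem~\ref{defin}.

For infinitesimal $a$, the fields $F_a$ and $F_{-a}$ have the same special fibre,
a figure eight. The number $t_F$ sees only this figure, whereas $s_F$ also
depends on the way in which its node is smoothed.
\end{remark}

\end{document}
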